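\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}
\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathsf{H}}

\begin{document}

\title[McKay correspondence for Hopf actions]{An elementary proof of the
McKay correspondence for semisimple Hopf actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

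\begin{abstract}
We give a short proof of the McKay correspondence of Chan, Kirkman, Walton
and Zhang for a semisimple Hopf algebra $H$ acting on a noetherian
Artin-Schelter regular algebra $A$. A dimension count on one double complex
replaces local duality in the passage from right to left $A^H$-modules.
Coinduction replaces dualizing complexes in the description of the maximal
Cohen-Macaulay $A^H$-modules in dimension two.
\end{abstract}

\subjclass[2020]{16E65, 16T05, 16G50}
\keywords{Artin-Schelter regular algebra, Hopf algebra action, Auslander map,
maximal Cohen-Macaulay module, McKay correspondence}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a field $\kk$. In what follows, $H$ is a semisimple Hopf algebra over
$\kk$ acting on a connected graded $\kk$-algebra $A$. We abbreviate
Artin-Schelter to AS and maximal Cohen-Macaulay to MCM, and we adopt one
standing convention.

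\begin{hypothesis}
Modules over graded algebras are graded. Hopf actions, isomorphisms and
direct sum decompositions respect degrees.
\end{hypothesis}

Chan, Kirkman, Walton and Zhang \cite{CKWZ2} carried the algebraic McKay
correspondence of Auslander \cite{Au} and Herzog \cite{He} over to Hopf
actions on AS regular algebras. The purpose of this note is to prove their
correspondence by simpler means. We keep their lettering.
\begin{itemize}
\item[({\bf A})] The main theorem matches the simple $H$-modules with the
indecomposable summands of $A$ over $A^H$, and with indecomposable
projective modules over two rings.
\item[({\bf B})] The Gabriel and McKay quivers of the action agree.
\item[({\bf C})] In dimension two, the summands in ({\bf A}) exhaust the
indecomposable MCM modules over $A^H$.
\end{itemize}

Let $E$ be the endomorphism ring of $A$ as a \emph{right} $A^H$-module. The
\emph{Auslander map} is
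\[
\gamma\colon A\#H\longrightarrow E,\qquad \gamma(a\#h)(x)=a\,h(x).
\]
It is conjectured in \cite{CKWZ1} that $\gamma$ is bijective when $A$ is
noetherian AS regular and the action is inner faithful with trivial
homological determinant. This is known, for instance, when $A$ has dimension
two and is generated in degree one \cite{CKWZ1}, and when $A$ satisfies a
polynomial identity \cite[Theorem 1.4]{LZ}. Result ({\bf A}) is stated in
\cite[Theorem A]{CKWZ2} for actions of this kind that satisfy the conjecture.
The version below contains that statement and has fewer hypotheses. A module
is \emph{initial} if it vanishes in negative degrees and is generated by its
degree zero part.

\begin{introthm}[Section \ref{secA}]\label{thmA}
Let $A$ be a noetherian AS Gorenstein algebra, for example a noetherian AS
regular algebra. Suppose that $\gamma$ is bijective in degrees $\leq 0$.
Choose idempotents $f_0,\dots,f_s\in H$ such that the $Hf_i$ represent the
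distinct simple left $H$-modules. Then each of the following lists is
complete and without repetition, up to isomorphism:
\begin{enumerate}
\item[(a)] the $f_iA$, for the indecomposable summands of the left
$A^H$-module $A$;
\item[(b)] the $Ef_i$, for the indecomposable finitely generated initial
projective left $E$-modules;
\item[(c)] the $(A\#H)f_i$, for the indecomposable finitely generated initial
projective left $A\#H$-modules;
\item[(d)] the $Hf_i$, for the simple left $H$-modules.
\end{enumerate}
Moreover, $f_iA$ is never isomorphic to a nonzero degree shift of $f_jA$.
\end{introthm}

The bijections among (b), (c) and (d) are formal. The difficulty is that the
hypothesis concerns right $A^H$-modules, while (a) concerns left ones. In
\cite[Lemma 3.17]{CKWZ2} the sides are exchanged by a duality of categories
built from local cohomology over $A^H$. Our observation is that an equality of
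dimensions suffices. The algebra $H$ already embeds in the left endomorphism
ring of $A$, so it fills the degree zero part once we know that the left and
right endomorphism rings have the same Hilbert series. This equality comes
from computing the homology of one double complex in two ways. It can also be
deduced from local duality and the left-right symmetry of local cohomology
\cite[Theorem 5.1 and Corollary 4.8]{VdB}, and our double complex is modelled
on the proof of that symmetry. Neither result is used here, and the proof of
Theorem \ref{thmA} involves no local cohomology.

The next statement labels the arrows. Its proof is essentially the one in
\cite{Au,CKWZ2}, and we include it because it takes only a few more lines.

\begin{introthm}[Section \ref{secB}]\label{thmB}
If $A$ is generated by a finite dimensional space $W=A_1$, then the Gabriel
quiver of the action is isomorphic to the McKay quiver of $W$.
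\end{introthm}

Result ({\bf C}) adds a fifth class of modules to the correspondence.

\begin{introthm}[Section \ref{secC}]\label{thmC}
Let $A$ be a noetherian AS regular algebra of dimension $2$. Up to isomorphism
and degree shift, the indecomposable summands of the left $A^H$-module $A$ are
the same as
\begin{enumerate}
\item[(e)] the indecomposable {\rm MCM} left $A^H$-modules.
\end{enumerate}
Under the hypothesis of Theorem {\rm\ref{thmA}}, the modules {\rm(e)}, taken
up to shift, are therefore in bijection with each of {\rm(a)--(d)}.
\end{introthm}

The proof in \cite[Section 4]{CKWZ2} constructs a balanced dualizing complex
over $A^H$, and then uses biduality, the symmetry of depth for bimodules, and
a noncommutative Auslander-Buchsbaum formula. Later variants, under other
hypotheses, work in quotient categories \cite{HZ}, or combine these with
dualizing complexes \cite{QWZ}. We need none of these tools. An MCM module $M$
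is a summand of $\Hom_{A^H}(A,M)$, and one adjunction shows that this
$A$-module is free. The idea of splitting $M$ off a module of homomorphisms
comes from the commutative theory; see \cite{He} and, for coinduction,
\cite[Section 2.5]{Iy} and \cite{IT}.

We do not revisit Theorems D and E of \cite{CKWZ2}, which are separate results
on algebras of finite Cohen-Macaulay type, or the extension of Theorem
\ref{thmC} to algebras that are not connected.

Section \ref{sec1} fixes notation. Theorems \ref{thmA} and \ref{thmB} are
proved in Section \ref{sec2}. Section \ref{sec3} shows that the summands of
$A$ are MCM, and Section \ref{secC} proves the converse in dimension two.
Apart from textbook facts on homological algebra and finite dimensional Hopf
algebras, everything that we use is proved below.

\section{Preliminaries}\label{sec1}

\subsection{Graded algebras}

Modules are left modules unless we say otherwise, and \emph{finite} means
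finitely generated. For a graded algebra $C$, the space $\Hom_C(M,N)$ is the
direct sum of the spaces of homogeneous maps of all degrees, and $\Ext_C$ is
its derived functor. For right modules we write $\Hom_{C^{\op}}$ and
$\Ext_{C^{\op}}$. Put $M(n)_i=M_{n+i}$ and
$M^*=\bigoplus_i\Hom_\kk(M_{-i},\kk)$. We call $M$ \emph{locally finite} if
every $M_i$ is finite dimensional. If $L$ is a locally finite $C$-module, then
$L^{**}=L$, and tensor-hom adjunction applied to a free resolution of $N$
gives
\begin{equation}\label{dual}\tag{E1.0.1}
\Tor_i^C(L^*,N)^*\cong\Ext^i_C(N,L).
\end{equation}
The same holds with the sides exchanged.

\begin{definition}
A connected graded algebra $A$ is \emph{AS Gorenstein} of dimension $d$ and
index $\ell$ if it has injective dimension $d$ on each side and
\begin{equation}\label{AS}\tag{E1.1.1}
\Ext^i_A(\kk,A)\cong\Ext^i_{A^{\op}}(\kk,A)\cong
\begin{cases}\kk(\ell)& i=d,\\ 0& i\neq d.\end{cases}
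\end{equation}
It is \emph{AS regular} if it also has global dimension $d$ and finite
Gelfand-Kirillov dimension.
\end{definition}

\subsection{Fixed subrings}

The Hopf algebra $H$ is finite dimensional and has bijective antipode. Its
left integrals are spanned by an idempotent $e$ with $he=eh=\epsilon(h)e$ for
all $h\in H$ \cite[Chapter 2]{Mo}. The smash product $R:=A\#H$ contains $A$
and $H=R_0$, with $ha=\sum h_1(a)h_2$. Both multiplication maps
$A\otimes H\to R$ and $H\otimes A\to R$ are bijective.

\begin{definition}
A graded subalgebra $B$ of a noetherian connected graded algebra $A$ is a
\emph{splitting subring} if $A$ is finite over $B$ on both sides and there is
a $B$-bimodule map $\pi\colon A\to B$ of degree zero with $\pi(1)=1$.
\end{definition}

Such a ring $B$ is noetherian, since $L=\pi(AL)$ for each left ideal $L$ of
$B$, and similarly on the right. The next lemma is standard; compare
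\cite[Section 4.4]{Mo}.

\begin{lemma}\label{split}
Let $A$ be noetherian and put $B=A^H$. Then $H$ acts on $A$ by $B$-bimodule
maps, and $B$ is a splitting subring of $A$.
\end{lemma}

\begin{proof}
The first claim follows from $h(xy)=\sum h_1(x)h_2(y)$. Let $\pi$ be the
action of $e$. In $R$, the subalgebras $B$ and $H$ commute and $eae=\pi(a)e$.
Thus $eRe=Be\cong B$, and the maps $a\mapsto ae$ and $a\mapsto ea$ identify
$A_B$ with $Re$ and ${}_BA$ with $eR$. The ring $R$ is noetherian, being
finite over $A$ on both sides. An $eRe$-submodule $L$ of $Re$ is recovered
from the right ideal $LR$ as $(LR)e$. Hence $Re$ is a noetherian
$eRe$-module, and by symmetry so is $eR$.
\end{proof}

\section{The module correspondences}\label{sec2}

\subsection{Left and right endomorphisms}

In this subsection $A$ is noetherian and satisfies \eqref{AS}. Fix free
resolutions $P\to A^*$ as a right $A$-module and $Q\to A^*$ as a left
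$A$-module. We write $\HH_j$ for the homology of a complex, or of the total
complex of a double complex.

\begin{lemma}\label{key}
Let $Y=(\cdots\to Y_1\to Y_0)$ be a complex of right $A$-modules whose
homology modules are locally finite and bounded above. Then
$\HH_d(Y\otimes_AQ)\cong\HH_0(Y)(-\ell)$ as graded vector spaces.
\end{lemma}

\begin{proof}
We claim that if a right $A$-module $T$ is locally finite and bounded above,
then, as graded vector spaces,
\[
\Tor^A_d(T,A^*)\cong T(-\ell),\qquad \Tor_i^A(T,A^*)=0\quad(i\neq d).
\]
For $T=\kk$ this is \eqref{AS}, dualized by \eqref{dual}. It follows for
finite dimensional $T$ by induction on length. In general $T$ is the union of
its finite dimensional submodules $T_{\geq n}$, and $\Tor$ commutes with
direct limits. The transition maps on $\Tor_d$ are injective because
$\Tor_{d+1}$ vanishes on the quotients. This proves the claim.

The double complex $Y\otimes_AQ$ has a first quadrant spectral sequence with
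second page $\Tor_i^A(\HH_j(Y),A^*)$. By the claim, only the column $i=d$ can
be nonzero. Hence
$\HH_d(Y\otimes_AQ)\cong\Tor^A_d(\HH_0(Y),A^*)\cong\HH_0(Y)(-\ell)$.
\end{proof}

\begin{proposition}\label{sym}
Let $B\subseteq A$ be a graded subalgebra over which $A$ is finite on both
sides. Then $\End_B(A)$ and $\End_{B^{\op}}(A)$ have the same dimension in
every degree.
\end{proposition}

\begin{proof}
The $A$-bimodule $X=A\otimes_BA$ is finite on both sides. Since $A$ is
noetherian, ${}_AX$ has a resolution by finite free modules. So
$\HH_j(P\otimes_AX)=\Tor_j^A(A^*,X)$ is, as a graded vector space, a
subquotient of a finite sum of shifts of $A^*$. In particular it is locally
finite and bounded above. Apply Lemma \ref{key} to $P\otimes_AX$, and its
mirror image to $X\otimes_AQ$. This gives isomorphisms of graded vector spaces
\[
(A^*\otimes_AX)(-\ell)\;\cong\;\HH_d(P\otimes_AX\otimes_AQ)\;\cong\;
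(X\otimes_AA^*)(-\ell).
\]
By \eqref{dual}, the duals of $A^*\otimes_AX$ and $X\otimes_AA^*$ are
$\Hom_A(X,A)=\End_B(A)$ and $\Hom_{A^{\op}}(X,A)=\End_{B^{\op}}(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{secA}

The projective modules are handled by a familiar form of Nakayama's lemma.

\begin{lemma}\label{proj}
Let $\Lambda$ be an $\mathbb N$-graded algebra with $\Lambda_0=H$. Then
$V\mapsto\Lambda\otimes_HV$ and $U\mapsto U_0$ are inverse equivalences
between finite $H$-modules and finite initial projective $\Lambda$-modules.
\end{lemma}

\begin{proof}
As $H$ is semisimple, $\Lambda\otimes_HV$ is projective. It is initial, with
degree zero part $V$. If $U$ is initial and projective, the surjection
$\Lambda\otimes_HU_0\to U$ splits. Its kernel is then a direct summand, hence
generated in degree zero. The map is bijective in degree zero, so the kernel
vanishes.
\end{proof}

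\begin{proof}[Proof of Theorem \ref{thmA}]
Both $R$ and $E$ are $\mathbb N$-graded with degree zero part $H$. So Lemma
\ref{proj} turns the list (d) into the lists (b) and (c).

For (a), put $B=A^H$ and let $E'=\End_B(A)$ be the endomorphism ring of the
left $B$-module $A$. By Lemma \ref{split} and Proposition \ref{sym}, we have
$E'_{<0}=0$ and $\dim E'_0=\dim E_0=\dim H$. The action gives an algebra map
$H\to E'_0$. It is injective, since $H$ acts faithfully on $A$ by the
hypothesis on $\gamma$. Therefore
\[
E'_0=H.
\]
The summands of ${}_BA$ are thus the modules $fA$ with $f\in H$ idempotent,
and the degree zero maps $fA\to gA$ form the space $gHf=\Hom_H(Hg,Hf)$. These
identifications reverse composition. Hence $fA$ is indecomposable if and only
if $Hf$ is indecomposable, that is, simple, and $fA\cong gA$ if and only if
$Hf\cong Hg$. This gives (a).

Finally, suppose that $f_iA\cong(f_jA)(n)$ with $n\neq0$. This isomorphism or
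its inverse would give a nonzero element of $E'_{<0}$, which is impossible.
\end{proof}

\begin{remark}
The natural isomorphism in the conjecture is $\gamma$, but nothing is lost if
one only assumes some graded algebra isomorphism $\varphi\colon E\to R$.
Indeed, regard the action $\pi$ of $e$ as an idempotent of $E$. Evaluation at
$1$ gives $E\pi\cong A$ and $\pi E\pi\cong A^H$, so left multiplication
identifies $E$ with the endomorphism ring of the right $\pi E\pi$-module
$E\pi$. As $E_0\pi\cong A_0$ is one dimensional, the idempotent
$u=\varphi(\pi)\in H$ satisfies $hu=\chi(h)u$ for a character $\chi$ of $H$.
The graded automorphism $\tau(a\#h)=\sum a\#h_1\chi(h_2)$ of $R$ satisfies
$\epsilon\tau=\chi$ on $H$. So $\tau(u)$ is a nonzero idempotent left
integral, that is, $\tau(u)=e$. Transport by $\tau\varphi$ shows that
$R\to\End_{(eRe)^{\op}}(Re)$ is bijective, and this map is $\gamma$.
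\end{remark}

\subsection{The two quivers}\label{secB}

Put $V_i=Hf_i$ and $U_i=R\otimes_HV_i$, with the $f_i$ as in Theorem
\ref{thmA}. View $V_i$ as an $R$-module in degree zero. Both quivers have
vertices $0,\dots,s$. In the \emph{McKay quiver}, the number of arrows
$i\to j$ is the multiplicity $n_{ij}$ of $V_i$ in $W\otimes V_j$. In the
\emph{Gabriel quiver}, it is the multiplicity of $U_i(-1)$ in the projective
cover of the first syzygy of $V_j$ over $R$.

\begin{proof}[Proof of Theorem \ref{thmB}]
If an $R$-module $K$ is generated by $K_n$, then $R\otimes_HK_n\to K$ is
surjective and is bijective in degree $n$. By Nakayama's lemma it is a
projective cover. So $V_j$ has projective cover $U_j=A\otimes V_j$, where $H$
acts diagonally. The kernel $A_{\geq1}\otimes V_j$ is generated by its degree
one part $W\otimes V_j$. Its projective cover is therefore
$\bigoplus_iU_i(-1)^{\oplus n_{ij}}$.
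\end{proof}

\section{Local cohomology over a splitting subring}\label{sec3}

Local cohomology is needed from now on because it enters the definition of an
MCM module. For a noetherian connected graded algebra $C$, let $\Gamma_C(M)$
be the set of elements of $M$ killed by some $C_{\geq n}$. Its derived
functors are
\[
\mathrm R^i\Gamma_C(M)=\varinjlim_n\Ext^i_C(C/C_{\geq n},M).
\]

\begin{definition}
Let $\cd(C)$ be the supremum of the $i$ for which the functor
$\mathrm R^i\Gamma_C$ is nonzero. When $\cd(C)$ is finite, a finite $C$-module
$M$ is \emph{MCM} if $\mathrm R^i\Gamma_C(M)$ is nonzero for $i=\cd(C)$ and
for no other $i$.
\end{definition}

For the rest of the paper, $A$ is a noetherian AS regular algebra of dimension
$d$ and $B$ is a splitting subring of $A$. Parts (1) and (2) of the next lemma
are well known; part (1) goes back to \cite[Theorem 8.3]{AZ}.

\begin{lemma}\label{lc}
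Let $N$ be an $A$-module and $M$ a $B$-module.
\begin{enumerate}
\item[(1)] $\mathrm R^i\Gamma_B(N)\cong\mathrm R^i\Gamma_A(N)$ for all $i$.
\item[(2)] If $\mathrm R^i\Gamma_B(M)=0$ for all $i\leq r$, then
$\Ext^r_B(\kk,M)=0$.
\item[(3)] If $M$ is finite and nonzero, then $\Ext^d_B(\kk,M)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $T_{j,n}=\Tor^B_j(A,B/B_{\geq n})$. This is finite dimensional, since
$A_B$ has a resolution by finite free modules. In particular $A/AB_{\geq n}$
is finite dimensional, so $\Gamma_B=\Gamma_A$ on $A$-modules. It remains to
see that an injective $A$-module $I$ is $\Gamma_B$-acyclic. We have
$\Ext^j_B(B/B_{\geq n},I)=\Hom_A(T_{j,n},I)$. For $j\geq1$, the module
$T_{j,m}$ embeds in $\Tor_{j-1}^B(A,B_{\geq m})$, which lives in degrees
$\geq m$. Hence $T_{j,m}\to T_{j,n}$ is zero for $m\gg n$, and
$\mathrm R^j\Gamma_B(I)=0$.

(2) Since $\Gamma_B(M)=0$, the module $M$ has zero socle, which settles $r=0$.
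Its injective hull $I$ also has zero socle, so $\Gamma_B(I)=0$. Thus
$\mathrm R^i\Gamma_B(I/M)\cong\mathrm R^{i+1}\Gamma_B(M)$ and
$\Ext_B^i(\kk,I/M)\cong\Ext_B^{i+1}(\kk,M)$ for $i\geq0$. Now induct on $r$.

(3) Let $F$ be a free resolution of the right $B$-module $M^*$, and put
$Y=F\otimes_BA$. Resolving ${}_BA$ by finite free modules shows that
$\HH_j(Y)=\Tor_j^B(M^*,A)$ is locally finite and bounded above. Also
$\HH_0(Y)=M^*\otimes_BA$ is nonzero, as $B$ is a summand of $A$. Lemma
\ref{key} gives
\[
\Tor_d^B(M^*,A^*)=\HH_d(F\otimes_BQ)=\HH_d(Y\otimes_AQ)\neq0.
\]
Since $A^*$ is a union of finite dimensional $B$-submodules, it follows that
$\Tor_d^B(M^*,\kk)\neq0$. Apply \eqref{dual}.
\end{proof}

\begin{proposition}\label{mcm}
We have $\cd(B)=d$, and every nonzero summand of ${}_BA$ is {\rm MCM}.
\end{proposition}

\begin{proof}
The functor $\mathrm R^i\Gamma_A$ vanishes for $i>d$, because $A$ has global
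dimension $d$. Every $B$-module $M$ is a $B$-summand of $A\otimes_BM$, so
$\cd(B)\leq d$ by Lemma \ref{lc}(1).

For $i\neq d$, condition \eqref{AS} gives $\Ext^i_A(A/A_{\geq n},A)=0$, and
hence $\mathrm R^i\Gamma_B(A)=0$. So a nonzero summand $M$ of ${}_BA$ has
$\mathrm R^i\Gamma_B(M)=0$ for $i\neq d$. By parts (2) and (3) of Lemma
\ref{lc}, $\mathrm R^d\Gamma_B(M)\neq0$. Both assertions follow.
\end{proof}

\section{Herzog's theorem by coinduction}\label{secC}

\begin{theorem}\label{herzog}
Suppose that $d=2$. Let $M$ be a finite indecomposable $B$-module with
$\Ext^1_B(\kk,M)=0$. Then $M$ is isomorphic to a summand of a shift of
${}_BA$.
\end{theorem}

\begin{proof}
Let $N=\Hom_B(A,M)$, with $A$ acting by $(a\phi)(x)=\phi(xa)$. This module is
bounded below, since ${}_BA$ is finite. The $B$-linear maps
\[
\iota\colon M\to N,\quad \iota(m)(x)=\pi(x)m,\qquad\qquad
\rho\colon N\to M,\quad\rho(\phi)=\phi(1)
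\]
satisfy $\rho\iota=\mathrm{id}_M$.

We show that $N$ is free over $A$. Let $0\to N\to L\to\kk(n)\to0$ be an exact
sequence of $A$-modules. As $\Ext^1_B(\kk,M)=0$, the map $\rho$ extends to a
$B$-linear map $\sigma\colon L\to M$ of degree zero. Then
$y\mapsto(x\mapsto\sigma(xy))$ is an $A$-linear retraction $L\to N$. Hence
$\Ext^1_A(\kk,N)=0$.

Take a resolution $0\to G_2\to G_1\to G_0$ of ${}_A\kk$ by finite free
modules. By \eqref{AS}, the complex $\Hom_A(G,A)$ is a free resolution of the
right module $\kk(\ell)$. Since $\Hom_A(G,N)=\Hom_A(G,A)\otimes_AN$, homology
at the middle term gives
\[
\Tor_1^A(\kk(\ell),N)\cong\Ext^1_A(\kk,N)=0.
\]
So the kernel $K$ of a minimal free cover of $N$ satisfies
$\kk\otimes_AK=0$. By Nakayama's lemma $K=0$, and $N$ is free.

As $M$ is finite, $\iota(M)$ lies in the sum of finitely many of the rank one
summands of $N$. Thus $\mathrm{id}_M$ is a finite sum of degree zero
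$B$-linear composites $M\to A(n_i)\to M$. The algebra $\End_B(M)_0$ is finite
dimensional and has no nontrivial idempotents, so it is local. Therefore one
of these composites is invertible, and $M$ is a summand of some $A(n_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{split} we may take $B=A^H$. Proposition \ref{mcm} shows that
$\cd(B)=2$ and that the indecomposable summands of ${}_BA$ are MCM.
Conversely, an indecomposable MCM module $M$ satisfies $\Ext^1_B(\kk,M)=0$ by
Lemma \ref{lc}(2). By Theorem \ref{herzog}, it is a summand of ${}_BA$ up to
shift. Under the hypothesis of Theorem \ref{thmA}, the modules $f_iA$ remain
distinct up to shift, which gives the last assertion.
\end{proof}

\end{document}
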